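\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\FBPP}{\textsf{FBPP}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\trans}{^{\intercal}}

\title{Average-Case Complexity of 2-player Nash Equilibria:\\ Random Games Can Be Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finding a Nash equilibrium of a \emph{random} two-player game, whose $n^2$ pairs of payoffs are independent samples from a given distribution $\mu$, is \PPAD-hard under randomized reductions. This holds even for algorithms that succeed with probability only $n^{-1/30}$. In contrast to smoothed lower bounds, there is no worst-case matrix underneath the randomness.

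Hardness persists when $\mu$ is fixed and does not depend on $n$. Unless \PPAD{} has randomized polynomial-time algorithms, a generic $\mu$ (in the sense of Baire category) is hard. We also construct one explicit $\mu$, samplable in constant expected time, whose random games are complete for \PPAD{} on average. Our hard distributions are heavy-tailed, and the two payoffs within a cell are correlated.

The main idea is to identify a strategy by the probability with which it is played. We make these probabilities act as addresses, and show that all interactions in the random matrix cancel except those between prescribed pairs of addresses.
\end{abstract}

\section{Introduction}

Computing a Nash equilibrium of a two-player game is \PPAD-complete~\cite{DGP09,CDT09}. There have been two main reasons to suspect that this says little about typical games. The first is that the hard games looked delicate. Boodaghians, Brakensiek, Hopkins and Rubinstein~\cite{BBHR20} answered this by constructing games that stay hard under noise of constant magnitude. The second is that random games are easy in the models where their complexity is understood~\cite{BVV07,CLVZ25}. This reason has stood so far, because a smoothed game still contains a matrix that an adversary wrote cell by cell. In this paper we remove that matrix, and prove that games with independent, identically distributed cells are already intractable.

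\begin{definition}[\textbf{$\mu$-RANDOM-NASH}]
For a distribution $\mu$ on $\Z^2$, let $\G(n,\mu)$ be the random $n\times n$ game whose $n^2$ cells (pairs of payoffs) are independent samples from $\mu$. The problem $\mu$-RANDOM-NASH is to find a Nash equilibrium of this game. We call $\mu$ \emph{hard} if every randomized polynomial-time algorithm succeeds with probability less than $n^{-1/30}$ for infinitely many $n$.
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
For every problem in \PPAD{} there are a constant $c$ and a randomized reduction with the following properties. Given an instance $I$ and any $n\ge(2|I|)^c$, the reduction deterministically computes a distribution $\mu$ on $\Z^2$ with payoffs bounded by $n^{O(1)}$, and samples a game from $\G(n,\mu)$. With probability at least $1-n^{-1/25}$, it can turn every Nash equilibrium of this game into a solution of $I$. It runs in time $\poly(n)$.
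\end{theorem}

One might still hope that each fixed $\mu$ has its own efficient algorithm. This is false as well. For $\alpha\ge0$, let $\mathcal P_\alpha$ be the space of distributions on $\Z^2$ with a finite moment of order $\alpha$. It is complete under the metric $\sum_v(1+\|v\|_\infty)^\alpha|\mu(v)-\mu'(v)|$, which for $\alpha=0$ is twice the total variation distance. Write \FBPP{} for the search problems solvable in randomized polynomial time.

\begin{theorem}[Generic distributions are hard]\label{thm:generic}
A hard distribution exists if and only if $\PPAD\not\subseteq\FBPP$. In that case, the hard distributions form a dense $G_\delta$ subset of $\mathcal P_\alpha$ for every $\alpha\in[0,1/2000]$.
\end{theorem}

\begin{theorem}[A complete distribution]\label{thm:complete}
There are an explicit distribution $\mu^*$ on $\Z^2$, samplable in constant expected time, and sizes $n_1<n_2<\cdots$ with $n_{k+1}=n_k^{50}$, such that the following holds. For every problem $\Pi\in\PPAD$ and every polynomial-time samplable ensemble $(\mathcal D_\lambda)$ of its instances, there is a constant $c$ such that, whenever $n_k\ge(2\lambda)^c$, an algorithm that solves $\G(n_k,\mu^*)$ with probability $p$ can be used to solve $\Pi$ on $\mathcal D_\lambda$ with probability at least $p-2n_k^{-1/25}$. The reduction makes one call and takes time $\poly(n_k)$.
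\end{theorem}

Under the subexponential Learning With Errors assumption, there is a samplable ensemble of \PPAD{} instances on which efficient algorithms have negligible success probability~\cite{JKKZ21}. Taking $\lambda=\lfloor n_k^{1/c}/2\rfloor$ shows that, under this assumption, every efficient algorithm solves $\G(n_k,\mu^*)$ with probability less than $n_k^{-1/30}$ for all large $k$.

\subsection{Complexity context: average case vs smoothed analysis}

Models of typical inputs can be compared by what they leave to an adversary.
\begin{description}
\item[Smoothed games:] The adversary chooses each cell separately, and noise is added. Hardness is known for inverse-polynomial noise~\cite{CDT09} and for small constant noise~\cite{BBHR20}.
\item[Random games, $\mu$ given:] The adversary chooses only the common law of the cells, and has no say in where any payoff lands. This is Theorem~\ref{thm:main}.
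\item[Random games, $\mu$ fixed:] The law is chosen before the algorithm and the size of the game. Theorem~\ref{thm:generic} gives hardness under the weakest possible assumption. Theorem~\ref{thm:complete} gives a completeness result in the spirit of Levin~\cite{Lev86}.
\end{description}

The results have limits. Our distributions are built for the purpose and have heavy tails, so we prove nothing about correlated Gaussian payoffs. Nor do we subsume~\cite{BBHR20}, which allows any noise distribution of small magnitude. For fixed $\mu$ we obtain hardness along a sequence of sizes, not at every size. Finally, the distributions of Theorem~\ref{thm:generic} need not be samplable, so we do not claim that worst-case hardness of \PPAD{} implies its hardness on samplable inputs.

\subsection{Historical context}

Goldberg, Goldman and Newman~\cite{GGN68} showed in 1968 that a game with i.i.d.\ continuous payoffs has a pure equilibrium with probability tending to $1-1/e$. Later work kept the cells independent but let the payoffs within a cell be correlated, which interpolates between zero-sum and common-interest games~\cite{BW99,RS00,MQS22}. This is the model $\G(n,\mu)$.

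The algorithmic results for random games have been positive. B\'ar\'any, Vempala and Vetta~\cite{BVV07} proved that games with independent Gaussian or uniform payoffs have an equilibrium with supports of size at most two, with high probability. Collevecchio, Lugosi, Vetta and Zhang~\cite{CLVZ25} solve independent win-lose games in expected polynomial time for nearly all densities $p(n)$. The first of these results inspired the conjecture that the problem has polynomial smoothed complexity, which was refuted in~\cite{CDT09,BBHR20}. To our knowledge, no hardness result was known for any distribution of i.i.d.\ cells.

\subsection{Intuition and roadmap}

A standard reduction assigns strategies to the nodes of a circuit and writes a gadget in the cells where they meet. In $\G(n,\mu)$ we cannot do this. The law of the game is invariant under permuting rows and columns, so a gadget that appears between the right rows is just as likely to appear between the wrong ones. We let every gadget appear everywhere, and arrange that the misplaced copies cancel.

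\paragraph{Columns become switches.}
We regard the column player as minimizing a cost. Very large zero-sum entries, called \emph{blockers}, put most columns out of use. Each remaining column has private rows, its \emph{guards}, which cap the probability of playing it. Almost all of the row player's mass lies on a few other rows, the \emph{hubs}. A column is then played at its cap if the cost that the hubs impose on it is below a threshold, and is not played if that cost is above the threshold.

\paragraph{Hubs receive addresses.}
A row is a hub if it contains a rare entry, an \emph{anchor}, which names a node $t$ of the circuit. Small and frequent entries, called \emph{links}, make the payoff of a hub a descending staircase in its own mass. The anchor selects one stair. This confines the suitably normalized mass of the hub to a short interval $[z_t,z_t+\delta]$. The position within this interval is the value of the node.

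\paragraph{Only the intended pairs interact.}
A column linked to two hubs $v,u$ compares a number $cx_v+c'x_u$ with the threshold. We choose the addresses $z_t$ so that the comparison is close only when the two links and the two hubs all belong to the same wire. Links that pay the row player come in pairs with opposite payoffs and nearly equal costs, so all other columns cancel up to sampling error.

\paragraph{Organization.}
Each cell is the sum of four independent sparse layers:
\[
\underbrace{\text{blocker}}_{\text{few columns}}+\underbrace{\text{guard}}_{\text{switches}}+\underbrace{\text{anchor}}_{\text{nodes}}+\underbrace{\text{link}}_{\text{staircase and wires}}.
\]
Section~\ref{sec:reduction} defines the layers, states that they simulate a given circuit, and derives the three theorems. Sections~\ref{sec:compl} and~\ref{sec:solve} prove the simulation statement. Three elementary lemmas are proved in the appendices.

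\subsection{Additional related work}

Cryptographic assumptions give hard distributions of \PPAD{} instances~\cite{BPR15,CHK19,JKKZ21}, and \PPAD{} is hard on average relative to a random oracle~\cite{FGG26}. The usual reductions map such instances to highly structured games. Theorem~\ref{thm:complete} moves any samplable distribution in the plain model to i.i.d.\ games. Its closest analogue for \textsf{NP} is the complete problem on random graphs of Venkatesan and Levin~\cite{VL88}, and its device of running all samplers at once is standard in that theory. David and Feige~\cite{DF16} prove hardness for a model that combines a random graph with an adversarially planted coloring.

High-stakes zero-sum games were used to control equilibrium probabilities in~\cite{DGP09,CDT09}, and \emph{random} zero-sum games were used for this purpose in~\cite{BBHR20}. Our blockers and guards descend from these gadgets. For random zero-sum games in their own right, see~\cite{Jon04,Rob06,CM26}.

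\section{Preliminaries}\label{sec:prelim}

A pair of mixed strategies is an \emph{$\epsilon$-approximate equilibrium} if neither player can gain more than $\epsilon$ by deviating. Payoffs are not normalized, so $\epsilon$ may exceed $1$. Changing every payoff by at most $\epsilon'$ turns an $\epsilon$-approximate equilibrium into an $(\epsilon+2\epsilon')$-approximate one. A row or column is \emph{played} if it has positive mass. We ignore the exponentially small error incurred by sampling rational probabilities in bounded time.

An instance of \PC{} is a set of nodes and gates, where each node is the output of exactly one gate and each gate involves three distinct nodes. A solution assigns $0$, $1$ or $\bot$ to each node, subject to two rules.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output is a bit. If the input is a bit, then both outputs equal it.
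\end{itemize}

\begin{theorem}[\cite{DFHM22}]\label{thm:pc}
\PC{} is \PPAD-complete.
\end{theorem}

\subsection{Remarks on the theorems}

Correlation within a cell is necessary. If $\mu$ is a product distribution, then breaking ties at random and applying~\cite{GGN68} gives a pure equilibrium with probability at least $1-1/e-o(1)$. So $\mu$ is not hard.

All three proofs apply unchanged to $1$-approximate equilibria. The reductions therefore survive an arbitrary perturbation of each payoff by at most $1/2$. After scaling payoffs to $[-1,1]$, Theorem~\ref{thm:main} holds for an inverse-polynomial error. It cannot hold for constant error, since by Hoeffding's inequality the uniform strategies have error $O(\sqrt{\log n/n})$ with high probability.

\subsection{Networks}

Our games simulate circuits with one kind of real-valued gate. Let $\clip(a)=\min(1,\max(0,a))$.

\begin{definition}[Network]
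A \emph{network} is a directed graph $(V,E)$ without loops or repeated edges, where $V=\{1,\dots,|V|\}$. Its \emph{size} is $m=|V|+|E|$. The nodes $1,\dots,T$ are \emph{gates}. Each gate $t$ has at least one incoming edge and a bias $\beta_t\in\{1,\frac32,2\}$. The other nodes are \emph{sources} and have no incoming edges. A \emph{$\theta$-solution} is a vector $\xi\in[0,1]^V$ such that every gate $t$ satisfies
\[
\Bigl|\,\xi_t-\clip\bigl(\beta_t-2\max_{(s,t)\in E}\xi_s\bigr)\Bigr|\le\theta .
\]
\end{definition}

\begin{lemma}\label{lem:networks}
The following networks can be constructed in polynomial time.
\begin{enumerate}
\item[(a)] For a \PC{} instance $I$: a network of linear size without sources, whose $\frac1{20}$-solutions yield solutions of $I$.
\item[(b)] For $N\ge1$: a network of size $O(N^3)$ with the following property. Each \PC{} instance $I$ with at most $N$ nodes has an efficiently computable bit string $\sel(I)$, indexed by the sources, such that every $\frac1{20}$-solution whose sources are within $\frac1{10}$ of $\sel(I)$ yields a solution of $I$.
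\item[(c)] For $d\ge1$: a network of size $O(d)$ with one source and $d$ output gates, together with an efficiently computable injection $\enc:\{0,1\}^d\to[0,1]$. In every $2^{-2d-7}$-solution with source value $\enc(b)$, the outputs are within $\frac1{10}$ of the bits of $b$. Which of $\enc(b)$ and $\enc(b')$ is larger depends only on the bits up to and including their first difference.
\end{enumerate}
\end{lemma}

The next lemma supplies the addresses. For an edge $e=(s,t)$, write $z_e=z_t+2z_s$.

\begin{lemma}\label{lem:addresses}
Given a network of size $m$, let $\gamma=10^{-5}m^{-10}$. In time $\poly(m)$ one can find rationals $1\le z_1<\dots<z_{|V|}\le1.1$, pairwise at least $\gamma$ apart, such that for all $e,f\in E$, $s,t\in V$ and $\kappa\in\{1,2\}$,
\[
\Bigl|\frac{z_t}{z_e}+\frac{\kappa z_s}{z_f}-1\Bigr|\ge\gamma
\qquad\text{unless $e=f=(s,t)$ and $\kappa=2$.}
\]
\end{lemma}

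These two lemmas are proved in Appendices~\ref{app:networks} and~\ref{app:addresses}.

\section{The Reduction, and Proofs of Theorems~\ref{thm:main}--\ref{thm:complete}}\label{sec:reduction}

\subsection{The distribution}\label{sec:dist}

Let $n$ be sufficiently large and let $r=\lfloor n^{1/110}\rfloor$. Fix a network of size $m\le r$ and an accuracy $\theta\le\frac1{20}$ with $1/\theta$ an integer. For each source $s$, fix a distribution $\mathcal Z_s$ on the rationals in $[0,1]$. Take addresses from Lemma~\ref{lem:addresses}, and set
\begin{gather*}
C=r^{50},\qquad q=r^{-10},\qquad q'=r^{-15},\qquad S=Cq'=r^{35},\qquad \sigma=Cq^2=r^{30},\qquad \delta=r^{-11},\\
\omega=n^{-2},\qquad \eta=\theta n^{-3},\qquad K=2n/\eta,\qquad H=K^4,\qquad \tau_t=(2t-1)S+\sigma/2 .
\end{gather*}
Here $C$ will be roughly the number of usable columns, $S$ the height of a stair, and $\sigma$ the strength of one wire. All asymptotic notation refers to $n\to\infty$ and is uniform in the other data. Note that $\eta=o(\delta)$ and $\delta=o(\gamma)$. By binary search, find a multiple $p_0$ of $n^{-3}$ with $|n(1-p_0)^n-C|\le1$. It satisfies $p_0=O(\log n/n)$.

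The \emph{breakpoints} are the $2T$ numbers $z_1<z_1+\delta<z_2<\dots<z_T<z_T+\delta$. For an edge $e=(s,t)$, let $c_e=1/(z_e+\delta\beta_t)$, which lies in $[\frac14,\frac13]$. We have three \emph{edge labels} for each edge $e$, and one \emph{step label} for each breakpoint $z$:
\begin{center}
\begin{tabular}{l|ccc|c}
label $l$ & $e^+$ & $e^-$ & $e^0$ & step at $z$\\ \hline
weight $w_l$ & $+1$ & $-1$ & $0$ & $+1$\\
cost $c_l$ & $c_e$ & $c_e-4\delta$ & $2c_e$ & $1/z$\\
probability $q_l$ & $q$ & $q$ & $q$ & $q'$
\end{tabular}
\end{center}

We describe a cell by a pair $(a,c)$, where $a$ is the row player's payoff and $c\ge0$ is the column player's cost. This pair is the sum of four independent layers. The alternatives within a layer are mutually exclusive, and a layer is $(0,0)$ with the remaining probability.
\begin{center}
\begin{tabular}{llll}
layer & alternative & (payoff, cost) & probability\\ \hline
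blocker & & $(H,\,H)$ & $p_0$\\
guard & & $(1,\,K)$ & $r/n$\\
anchor & each gate $t$ & $(1+\omega\tau_t,\ 1/2)$ & $r/(nC)$\\
 & each source $s$ & $(2,\ 1/(z_s+\delta\zeta))$, with a fresh $\zeta\sim\mathcal Z_s$ & $r/(nC)$\\
link & each label $l$ & $(\omega w_l,\ c_l)$ & $q_l$
\end{tabular}
\end{center}
Finally, $\mu$ is the law of $4H^4\cdot(a,-c)$ with both coordinates rounded to the nearest integer. Directly from the definition,
\begin{equation}\label{eq:size}
\text{all payoffs have absolute value at most }(n/\theta)^{90},\qquad
\Pr_\mu[\text{cell}\ne(0,0)]=O(r^{-9})\le n^{-1/20}.
\end{equation}
A cell is nonzero exactly when some layer is present. Both tables can be computed in time $\poly(m,\log(n/\theta))$.

A column is \emph{live} if it contains no blocker, and \emph{dead} otherwise. A \emph{hub} of a node is a row that has an anchor of that node in a live column. For a hub $v$ of a source, $\zeta_v$ denotes the sample used in its anchor. Sections~\ref{sec:compl} and~\ref{sec:solve} prove the following statement, on which all our results rest.

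\begin{theorem}[Simulation]\label{thm:sim}
Sample $\G(n,\mu)$ together with its layers. With probability at least $1-n^{-1/25}$, every node has between $1$ and $2r$ hubs, and from every $3$-approximate equilibrium one can compute in polynomial time a $\theta$-solution $\xi$ of the network in which
\[
\xi_s=\max\{\zeta_v: v\text{ is a hub of }s\}\qquad\text{for every source }s.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce to \PC{} by Theorem~\ref{thm:pc}, and build the network of Lemma~\ref{lem:networks}(a). If $c$ is large enough, then $n$ is sufficiently large and the network has size at most $r$. Apply Theorem~\ref{thm:sim} with $\theta=\frac1{20}$. The payoff bound is~\eqref{eq:size}.
\end{proof}

\subsection{Generic distributions}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
If $\PPAD\subseteq\FBPP$, then all games can be solved efficiently and no distribution is hard. Assume $\PPAD\not\subseteq\FBPP$.

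For a randomized polynomial-time algorithm $\mathcal A$ and an integer $N$, let $U_{\mathcal A,N}$ be the set of $\mu\in\mathcal P_\alpha$ such that, for some $n\ge N$, the algorithm solves $\G(n,\mu)$ with probability less than $n^{-1/30}$. The hard distributions are the intersection of these countably many sets. Each set is open, because for fixed $n$ the success probability is continuous in total variation. By Baire's theorem, it remains to show that each set is dense.

Finitely supported distributions with rational probabilities are dense in $\mathcal P_\alpha$. Fix such a distribution $\nu$, an integer $\Gamma\ge1$ bounding its payoffs, and a ball around $\nu$. For a \PC{} instance $I$, let $\mu_{I,n}$ be the distribution from the proof of Theorem~\ref{thm:main}. Define $\nu_{I,n}$ as follows: draw $X\sim\mu_{I,n}$, output $\Gamma X$ if $X\ne(0,0)$, and otherwise output a sample from $\nu$. By~\eqref{eq:size}, the distance from $\nu_{I,n}$ to $\nu$ is at most
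\[
2n^{-1/20}\bigl(1+\Gamma(20n)^{90}\bigr)^\alpha .
\]
This tends to $0$, since $90\alpha<1/20$. So there is $N'\ge N$ such that, with $n=\max(N',(2|I|)^c)$, the distribution $\nu_{I,n}$ lies in the ball for every $I$.

Suppose that none of these distributions lies in $U_{\mathcal A,N}$. Given $I$, sample $\G(n,\nu_{I,n})$ as just described and run $\mathcal A$. It finds an equilibrium with probability at least $n^{-1/30}$. After division by $\Gamma$, the game differs from the underlying sample of $\G(n,\mu_{I,n})$ by at most $1$ in each payoff. The output is therefore a $2$-approximate equilibrium of that sample. By Theorem~\ref{thm:sim}, we solve $I$ with probability at least $n^{-1/30}-n^{-1/25}\ge1/\poly(|I|)$. Solutions can be checked, so repetition puts \PC{} in \FBPP, a contradiction.
\end{proof}

\subsection{A complete distribution}

Now the instance must come from the randomness of the game. We put it in the anchor of a source. The game then contains the instance but not the coins of its sampler, which might reveal a solution.

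\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $n_1$ be a large power of $2^{20}$, let $n_{k+1}=n_k^{50}$, and let $a>0$ be a small rational constant.

\emph{One level.} Let $n=n_k$ and $\ell=\lfloor n^a\rfloor$. For all $i,\lambda\le\ell$, independently run the $i$th randomized program on input $1^\lambda$ for $\ell$ steps of a universal machine. Let $J_{i,\lambda}$ be its output if this is a \PC{} instance, and the empty instance otherwise. The disjoint union $J$ of these instances has at most $\ell^3$ nodes.

Take the network of Lemma~\ref{lem:networks}(b) with $N=\ell^3$, and the network of Lemma~\ref{lem:networks}(c) with $d=\ell+|\sel(J)|$. Identify the sources of the first with the last $d-\ell$ outputs of the second. One source remains. Give it the distribution of
\[
\zeta=\enc\bigl(\pi\,\|\,\sel(J)\bigr),
\]
where $\|$ is concatenation and the \emph{priority} $\pi\in\{0,1\}^\ell$ is uniform and independent of $J$. Let $\theta_k=2^{-2d-7}$, and let $\mu_k$ be the distribution of Section~\ref{sec:dist}. The size of the network and $\log(1/\theta_k)$ are both $\poly(\ell)$, so the size is at most $r$ if $a$ is small.

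\emph{All levels.} Let $\Gamma_1=1$ and $\Gamma_{k+1}=\Gamma_k(n_k/\theta_k)^{90}$. Let $\varphi_k\le n_k^{-1/20}$ be the probability that $\mu_k$ is nonzero. The distribution $\mu^*$ picks level $k$ with probability $\varphi_k$, and then outputs $\Gamma_k$ times a sample of $\mu_k$ conditioned on being nonzero. With the remaining probability it outputs $(0,0)$. By~\eqref{eq:size}, payoffs from levels below $k$ are bounded by $\Gamma_k$.

To sample $\mu^*$, toss a coin until it shows heads. If this takes exactly $\frac1{20}\log_2n_k$ tosses, compute the tables of $\mu_k$ and pick level $k$ with probability $\varphi_kn_k^{1/20}$. In all other cases output $(0,0)$. For small $a$, the expected work at level $k$ is $O(n_k^{1/40})$. The total expected time is therefore $O(1+\sum_kn_k^{-1/40})=O(1)$.

\emph{The reduction.} Let program $i$ sample from $\mathcal D_\lambda$ and then apply the reduction from $\Pi$ to \PC. Choose $c$ so that $n=n_k\ge(2\lambda)^c$ implies that $i,\lambda\le\ell$ and that this program halts within $\ell$ steps. Our input from $\mathcal D_\lambda$ then gives an instance $I$ distributed as $J_{i,\lambda}$.

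Sample $\G(n,\mu_k)$ with its layers. Among the source anchors in live columns, if there are any, select the one whose priority maximizes $\enc(\pi\|0\cdots0)$, breaking ties by position. Replace its component $J_{i,\lambda}$ by $I$. The selection is independent of all the instances $J$, so the distribution of the game and its layers is unchanged. Multiply the game by $\Gamma_k$. Replace each zero cell by a sample of $\mu^*$ conditioned on not picking level $k$. The result is distributed as $\G(n,\mu^*)$. If a level above $k$ is picked we give up, and otherwise we call the algorithm.

A level above $k$ is picked with probability $O(n^2n_{k+1}^{-1/20})=O(n^{-1/2})$. The conclusion of Theorem~\ref{thm:sim} fails with probability at most $n^{-1/25}$. Two of at most $2r$ priorities coincide with probability $O(r^22^{-\ell})$. These probabilities sum to at most $2n^{-1/25}$. Outside these events, the selected anchor has the largest $\zeta$, and any equilibrium of the final game is a $2$-approximate equilibrium of the sample of $\G(n,\mu_k)$. Theorem~\ref{thm:sim} and Lemma~\ref{lem:networks} then give a solution of the selected instance $J$. It contains a solution of $I$, which gives a solution of our input.
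\end{proof}

\section{Equilibria Are Complementary on the Live Columns}\label{sec:compl}

We begin the proof of Theorem~\ref{thm:sim} by listing the properties of the random game that we use. None of them refers to a strategy, so the rest of the argument is deterministic and covers all equilibria at once.

A \emph{guard of} a live column is a row that has a guard entry in it. Given a row $i$, we classify the live columns in which $i$ has a link, say with label $l$. Such a column
\begin{itemize}
\item has \emph{type $(l)$} if no hub other than $i$ has a link in it;
\item has \emph{type $(l;u,l')$} if exactly one hub $u\ne i$ has a link in it, that link has label $l'$, and both $l$ and $l'$ are edge labels;
\item is \emph{stray} otherwise.
\end{itemize}
Let $\Delta=r^{25.5}$.

\begin{lemma}\label{lem:typical}
With probability at least $1-n^{-1/25}$, all of the following hold.
\begin{enumerate}
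\item[(T1)] There are $C+O(r^{26})$ live columns, and each has a guard.
\item[(T2)] Within the live columns, each row has at most one guard or anchor entry in total, and each column has at most one anchor. Each node has between $1$ and $2r$ hubs.
\item[(T3)] No hub has a link in a live column that contains an anchor.
\item[(T4)] For every row $i$: each type $(l)$ with $l$ a step label has $S+O(r^{28})$ columns; for each edge $e$, the numbers of columns of types $(e^+)$ and $(e^-)$ differ by $O(\Delta)$; each type $(l;u,l')$ has $\sigma+O(\Delta)$ columns; and $O(r^{29})$ columns are stray.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:typical}. We assume (T1)--(T4) from now on. There are $O(r)$ labels and $O(r^2)$ hubs, so each row has $O(r^4)$ types. We will use repeatedly that
\begin{equation}\label{eq:scales}
r^4\Delta=o(\sigma),\qquad r^{29}=o(\sigma),\qquad r^4\sigma=o(S).
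\end{equation}

Let $A$ and $D$ be the matrices of payoffs and costs formed by the guard, anchor and link layers, before scaling and rounding. Their entries lie in $[-\omega,4]$ and $[0,2K]$, respectively. The main result of this section removes the blockers and normalizes both players' values to $1$, as in the usual complementarity form of a bimatrix game.

\begin{lemma}\label{lem:compl}
From a $3$-approximate equilibrium one can compute in polynomial time vectors $x,y\ge0$, with $y$ supported on the live columns, such that
\begin{align}
(Ay)_i&\le1\ \text{ for all rows $i$,}&(Ay)_i&\ge1-\eta\ \text{ if }x_i>0,\label{eq:R}\\
(D\trans x)_j&\ge1\ \text{ for all live $j$,}&(D\trans x)_j&\le1+\eta\ \text{ if }y_j>0.\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
Undoing the rounding and scaling gives an $H^{-4}$-approximate equilibrium $(x,y)$ of the game formed by all four layers. The entries of this game are bounded by $2H$. We delete mass in two rounds, without renormalizing.

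First delete every strategy that is more than $H^{-2}$ worse than a best response. By Markov's inequality each player loses mass at most $H^{-2}$, so the payoff or cost of each strategy changes by at most $2/H$. Every played strategy is now within $5/H$ of a best response.

A live column costs at most $2K$, so every played column costs at most $3K$. Call a row \emph{blocking} if it has a blocker in a played column. Costs are nonnegative, so a blocking row has mass at most $3K/H$. The heaviest row has mass at least $1/(2n)$, so it is not blocking and earns at most $4$. Hence every row earns at most $5$. A dead column $j$ has a blocker in some row, and that row earns at least $Hy_j-1$. Thus $y_j\le6/H\le3K/H$.

Now delete the blocking rows and the dead columns. This changes each entry of $Ay$ and $D\trans x$ by at most $2K\cdot3nK/H=6n/K^2$. The blocker layer contributed nothing to the rows that remain played or to the live columns, and it contributed a nonnegative payoff to every other row. Put
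\[
a^*=\max_i(Ay)_i,\qquad c^*=\min_{j\text{ live}}(D\trans x)_j,\qquad \psi=\frac5H+\frac{12n}{K^2}\le\frac{\eta}{8n}.
\]
It follows that $(Ay)_i\ge a^*-\psi$ for played rows, and $(D\trans x)_j\le c^*+\psi$ for played columns.

It remains to bound $a^*$ and $c^*$ from below. Each player still has total mass at least $\frac12$. A guard of the heaviest column earns at least $1/(2n)-\omega$, so $a^*\ge1/(4n)$. The heaviest row therefore earns more than $\omega$, which is more than links alone can give. So it has a guard or anchor entry in a played column. That entry has cost at least $\frac12$, so $c^*\ge1/(4n)-\psi\ge1/(8n)$. The vectors $x/c^*$ and $y/a^*$ satisfy~\eqref{eq:R} and~\eqref{eq:C}.
\end{proof}

\section{Equilibria Solve the Network}\label{sec:solve}

Fix $x,y$ as in Lemma~\ref{lem:compl}. In this section all columns are live. Let $w_{ij}$ be the weight of the link in cell $(i,j)$, or $0$ if there is none. Define the \emph{signal} of a row and the \emph{load} of a column by
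\[
\Phi_i=\sum_jw_{ij}y_j,\qquad L_j=\sum_{\text{hubs }v}D_{vj}x_v .
\]
Call column $j$ \emph{open} if $L_j<1-\eta$, and \emph{closed} if $L_j>1+\eta$. By (T2), a guard $g$ of column $j$ is not a hub, and
\begin{equation}\label{eq:guard}
(Ay)_g=y_j+\omega\Phi_g .
\end{equation}

\subsection{Columns are switches}

\begin{claim}\label{cl:switch}
Every column has $y_j\le1+2/n$. A closed column has $y_j=0$. An open column has a played guard, and $y_j\ge1-3/n$. Moreover, every hub $v$ of a source $s$ has $|x_v-z_s-\delta\zeta_v|\le2\eta$.
\end{claim}

\begin{proof}
Let $Y=\max_jy_j$. Applying~\eqref{eq:R} and~\eqref{eq:guard} to a guard of the heaviest column gives $Y-\omega nY\le1$, so $Y\le2$. Hence $\omega|\Phi_i|\le2/n$ for every row, and~\eqref{eq:guard} gives $y_j\le1+2/n$. The statement about closed columns follows from~\eqref{eq:C}.

Since $2/n<1-\eta$, every played row has a guard or anchor entry in a played column. If it is a guard entry, then~\eqref{eq:C} gives $x_i\le2/K$. So the rows that are not hubs have total mass at most $2n/K=\eta$. Link costs are at most $1$, so the links of these rows add at most $\eta$ to the cost of any column. An open column can therefore reach cost $1$ only if one of its guards is played. For this guard, \eqref{eq:R} and~\eqref{eq:guard} give $y_j\ge1-\eta-2/n\ge1-3/n$.

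Finally, let $v$ be a hub of a source $s$, with its anchor in column $j$. By (T2) and (T3), $L_j=x_v/(z_s+\delta\zeta_v)$. From $2y_j+\omega\Phi_v\le1$ we get $y_j\le\frac12+\frac1n$, so $j$ is not open. Hence $v$ is played, so $j$ is played, so $j$ is not closed. Thus $|L_j-1|\le\eta$.
\end{proof}

Put $\bar y_j=1$ if $j$ is open, and $\bar y_j=\min(y_j,1)$ otherwise. By the claim, replacing $y$ by $\bar y$ changes each signal by at most $3$. Let $\Psi_i$ be the sum of $w_{ij}\bar y_j$ over the columns whose type for row $i$ has the form $(l;u,l')$. By (T4) and~\eqref{eq:scales},
\begin{equation}\label{eq:crude}
|\Psi_i|=O(r^4\sigma)=o(S).
\end{equation}

\subsection{Hubs stay at their addresses}

For a hub $v$, let $b_v^-$ be the number of breakpoints smaller than $x_v-2\eta$. Let $b_v^+$ be the number of breakpoints that are at most $x_v+2\eta$.

\begin{claim}\label{cl:balance}
Let $v$ be a hub of gate $t$. Its anchor column has a guard $g$ such that
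\begin{align}
(2t-1-b_v^-)S+\sigma/2+\Psi_v-\Psi_g&\ge-o(\sigma)&&\text{if }x_v>0,\label{eq:U}\\
(2t-1-b_v^+)S+\sigma/2+\Psi_v-\Psi_g&\le o(\sigma)&&\text{if }x_v\le3/2.\label{eq:L}
\end{align}
\end{claim}

\begin{proof}
We first estimate the signals. Stray columns contribute $o(\sigma)$ to any row.

Let $g$ be any guard. A column of type $(l)$ for $g$ has load $0$, unless it is one of the $O(r^2)$ columns with an anchor. So the step labels contribute $2TS+O(r^{29})$, and for each edge $e$ the types $(e^+)$ and $(e^-)$ cancel up to $O(\Delta)$. Thus
\begin{equation}\label{eq:phig}
\Phi_g=2TS+\Psi_g+o(\sigma).
\end{equation}

For the hub $v$, a column of type $(l)$ has load exactly $c_lx_v$, by (T3). The columns of the step at $z$ have load $x_v/z$. They are closed if $z<x_v-2\eta$, and open if $z>x_v+2\eta$. Now consider an edge $e$. If the columns of type $(e^+)$ are not closed, then those of type $(e^-)$ have load
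\[
(c_e-4\delta)x_v\le(1-12\delta)(1+\eta)<1-\eta,
\]
and are open. In either case, the two types together contribute at most $O(\Delta)$. If $x_v\le3/2$, then both types are open and they cancel up to $O(\Delta)$. Therefore
\begin{equation}\label{eq:phiv}
\begin{aligned}
\Phi_v&\le(2T-b_v^-)S+\Psi_v+o(\sigma)&&\text{always},\\
\Phi_v&\ge(2T-b_v^+)S+\Psi_v-o(\sigma)&&\text{if }x_v\le3/2.
\end{aligned}
\end{equation}

Let $j$ be the anchor column of $v$. Its load is $x_v/2$. If $x_v\le3/2$, then $j$ is open and we take $g$ to be a played guard of $j$. Otherwise we take any guard of $j$. In both cases
\[
\bigl((Ay)_v-(Ay)_g\bigr)/\omega=\tau_ty_j+\Phi_v-\Phi_g .
\]
If $x_v>0$, then the left side is at least $-\eta/\omega\ge-1$ by~\eqref{eq:R}, and $\tau_ty_j\le\tau_t+1$ by Claim~\ref{cl:switch}. If $x_v\le3/2$, then the left side is at most $1$ because $g$ is played, and $\tau_ty_j\ge\tau_t-1$ because $j$ is open. Substituting~\eqref{eq:phig}, \eqref{eq:phiv} and the value of $\tau_t$ gives~\eqref{eq:U} and~\eqref{eq:L}.
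\end{proof}

\begin{lemma}\label{lem:address}
Every hub $v$ of a node $t$ has $z_t-2\eta\le x_v\le z_t+\delta+2\eta$.
\end{lemma}

\begin{proof}
For sources this follows from Claim~\ref{cl:switch}. Let $t$ be a gate. If $x_v>z_t+\delta+2\eta$, then $b_v^-\ge2t$. By~\eqref{eq:crude}, the left side of~\eqref{eq:U} is then at most $-S+o(S)$, a contradiction. If $x_v<z_t-2\eta$, then $b_v^+\le2t-2$. The left side of~\eqref{eq:L} is then at least $S-o(S)$, again a contradiction.
\end{proof}

\subsection{Unintended interactions cancel}

Knowing the addresses, we can improve on~\eqref{eq:crude}. For a hub $v$ of node $t$, define its \emph{value} $\chi_v=(x_v-z_t)/\delta$. Let $\rho=4\eta/\delta$, so that $\chi_v\in[-\rho,1+\rho]$. An \emph{input hub} of a gate $t$ is a hub of a node $s$ with $(s,t)\in E$. Put
\[
F_t=\beta_t-2\max\{\chi_u:u\text{ is an input hub of }t\}.
\]

\begin{claim}\label{cl:cancel}
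Every guard $g$ has $\Psi_g=o(\sigma)$. Every hub $v$ of a gate $t$ has
\[
\Psi_v\le-\sigma+o(\sigma)\ \text{ if }\chi_v>F_t+\rho,\qquad\qquad
\Psi_v=o(\sigma)\ \text{ if }\chi_v<F_t-\rho .
\]
\end{claim}

\begin{proof}
The labels $e^0$ have weight $0$, so only the types $(e^\pm;u,l')$ matter. We pair $(e^+;u,l')$ with $(e^-;u,l')$. If both types of a pair are open, or both are closed, then the pair contributes $O(\Delta)$ by (T4). By~\eqref{eq:scales}, all such pairs together contribute $o(\sigma)$. By (T3), none of these columns contains an anchor.

For a guard, each of these columns has load $c_{l'}x_u\le\frac23\cdot1.2$ and is open. So $\Psi_g=o(\sigma)$.

Now consider $v$. Let $u$ be a hub of node $s$, and let $l'$ be a label of edge $f$. Set $\kappa=2$ if $l'=f^0$, and $\kappa=1$ otherwise. By Lemma~\ref{lem:address}, both types $(e^\pm;u,l')$ have load
\[
\frac{z_t}{z_e}+\frac{\kappa z_s}{z_f}+O(\delta).
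\]
Since $\delta=o(\gamma)$, Lemma~\ref{lem:addresses} shows that both are open or both are closed, unless $e=(s,t)$ and $l'=e^0$. This leaves exactly one pair for each input hub $u$. In that pair, the columns of type $(e^+;u,e^0)$ have load
\begin{equation}\label{eq:wire}
c_e(x_v+2x_u)=1+c_e\delta\,(\chi_v+2\chi_u-\beta_t).
\end{equation}
This is at most $1+\delta$. The load of type $(e^-;u,e^0)$ is smaller by $4\delta x_v\ge3\delta$, so that type is open. The pair therefore contributes at most $O(\Delta)$ in all cases. It contributes $-\sigma+O(\Delta)$ if type $(e^+;u,e^0)$ is closed, and it cancels up to $O(\Delta)$ if that type is open.

Finally, $c_e\delta\rho\ge\eta$. If $\chi_v>F_t+\rho$, then~\eqref{eq:wire} exceeds $1+\eta$ for some input hub. If $\chi_v<F_t-\rho$, then~\eqref{eq:wire} is below $1-\eta$ for all input hubs. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
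Assume the event of Lemma~\ref{lem:typical}, and compute $x,y$ by Lemma~\ref{lem:compl}. Let $v$ be a hub of gate $t$. By Lemma~\ref{lem:address} we have $0<x_v\le3/2$, so both~\eqref{eq:U} and~\eqref{eq:L} apply.

Suppose $\chi_v>F_t+\rho$. Then Claim~\ref{cl:cancel} and~\eqref{eq:U} give $(2t-1-b_v^-)S\ge\sigma/2-o(\sigma)>0$. So $b_v^-\le2t-2$, which means $x_v\le z_t+2\eta$, and hence $\chi_v\le\rho$.

Suppose $\chi_v<F_t-\rho$. Then Claim~\ref{cl:cancel} and~\eqref{eq:L} give $(2t-1-b_v^+)S\le-\sigma/2+o(\sigma)<0$. So $b_v^+\ge2t$, which means $x_v\ge z_t+\delta-2\eta$, and hence $\chi_v\ge1-\rho$.

In all cases, then, $\min(F_t,1)-\rho\le\chi_v\le\max(F_t,0)+\rho$. Together with $\chi_v\in[-\rho,1+\rho]$, this gives
\[
|\chi_v-\clip(F_t)|\le\rho .
\]
For a gate $t$, set $\xi_t=\clip(\max_v\chi_v)$. For a source $s$, set $\xi_s=\max_v\zeta_v$. In both cases the maximum is over the hubs of the node. Every $\xi_s$ is within $\rho$ of the largest value of a hub of $s$; for sources this uses Claim~\ref{cl:switch}. So $F_t$ is within $2\rho$ of $\beta_t-2\max_{(s,t)\in E}\xi_s$. Thus $\xi$ is a $3\rho$-solution, and $3\rho=12\theta r^{11}/n^3\le\theta$.
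\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:networks}}\label{app:networks}

In a $\frac1{20}$-solution, \emph{read} a value as $0$ if it is at most $\frac1{10}$, as $1$ if it is at least $\frac9{10}$, and as $\bot$ otherwise. A gate with bias $\frac32$ reads $1$ if all its inputs are at most $\frac14$, and reads $0$ if some input is at least $\frac34$. So it is a NOR gate of any fan-in. With one input we call it a NOT gate.

\paragraph{Part (a).}
It remains to implement PURIFY, for which we adapt the piecewise-linear gate of~\cite{DFHM22}. Let the input be $u$ and the outputs $v,w$. Add gates $v'$ and $w'$ with input $u$ and biases $2$ and $1$, respectively. Let $v=\mathrm{NOT}(v')$ and $w=\mathrm{NOT}(w')$. Then
\begin{align*}
\xi_u\le\tfrac12&\ \Rightarrow\ \xi_{v'}\ge\tfrac{19}{20}\ \Rightarrow\ v\text{ reads }0,&
\xi_u\ge\tfrac9{10}&\ \Rightarrow\ \xi_{v'}\le\tfrac14\ \Rightarrow\ v\text{ reads }1,\\
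\xi_u\ge\tfrac12&\ \Rightarrow\ \xi_{w'}\le\tfrac1{20}\ \Rightarrow\ w\text{ reads }1,&
\xi_u\le\tfrac1{10}&\ \Rightarrow\ \xi_{w'}\ge\tfrac34\ \Rightarrow\ w\text{ reads }0.
\end{align*}
The two implications on the left show that some output reads as a bit. All four together show that if $u$ reads as a bit, then both outputs read as that bit.

\paragraph{Part (b).}
We may assume $N\ge3$. Create $N$ main nodes. Add a NOR gate on each pair of them and a PURIFY gadget on each of them. Call the outputs of these the \emph{candidates}; there are $O(N^2)$ of them. For each main node $w$ and each candidate $o$, add a source $s_{w,o}$ and a gate $\mathrm{NOR}(s_{w,o},o)$. Let $w$ be the NOR of these gates over all $o$.

For each $w$, the string $\sel(I)$ sets $s_{w,o}=0$ for the one candidate $o$ that corresponds to the gate output defining $w$ in $I$. It sets all other sources to $1$. The gates of unselected candidates then read $0$. So whenever the selected candidate reads as a bit, $w$ reads as the same bit. The constraints of \PC{} only ever require an output to be a bit, so the readings of the main nodes solve $I$.

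\paragraph{Part (c).}
We use the itinerary of a tent map. Define
\[
\enc(\text{empty string})=\tfrac12,\qquad \enc(0\|b)=\frac{1+\enc(b)}4,\qquad \enc(1\|b)=1-\frac{\enc(b)}2 .
\]
By induction, all values lie in $[\frac14,\frac78]$. Strings starting with $0$ have value at most $\frac{15}{32}$, and strings starting with $1$ have value at least $\frac9{16}$. Prepending a common prefix applies the same invertible affine map to two values. This proves injectivity and the statement about order.

The map $R(\xi)=\clip\bigl(2-2\max(\xi,\clip(\frac32-2\xi))\bigr)$ is $4$-Lipschitz. It equals $4\xi-1$ on $[\frac14,\frac12]$ and $2-2\xi$ on $[\frac12,1]$, so it deletes the first bit of an encoded string. In a $\theta$-solution, two gates compute $R$ with error at most $3\theta$. Chain $d-1$ copies, starting from the source, and let $\theta=2^{-2d-7}$. After $i$ copies the error is at most $(4^i-1)\theta\le\frac1{128}$. The value there is thus at distance at least $\frac3{128}$ from $\frac12$, and it is above $\frac12$ exactly when $b_{i+1}=1$.

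A NOT gate maps a value at distance $h\ge\frac3{128}$ from $\frac12$ to one on the opposite side, at distance at least $\min(2h,\frac12)-\theta$. Since $\theta\le\frac1{512}$, six NOT gates produce an output within $\frac1{10}$ of $b_{i+1}$.\qed

\section{Proof of Lemma~\ref{lem:addresses}}\label{app:addresses}

Introduce a variable $Z_t$ for each node, and put $Z_e=Z_{t'}+2Z_{s'}$ for $e=(s',t')$. For each tuple $(e,f,s,t,\kappa)$ other than the excluded ones, consider the polynomial
\[
P=Z_tZ_f+\kappa Z_sZ_e-Z_eZ_f .
\]
We claim that $P$ is nonzero. Suppose $e\ne f$. Then $P=0$ would force the linear form $Z_e$ to divide $Z_tZ_f$. But $Z_e$ is proportional to neither $Z_t$ nor $Z_f$. Suppose $e=f$. Then $P=Z_e(Z_t+\kappa Z_s-Z_e)$, which vanishes only if $\kappa=2$ and $e=(s,t)$.

There are at most $2m^4$ such polynomials. Let $M=50m^5$. For $t=1,2,\dots$ in turn, substitute for $Z_t$ an integer in $(M+5m^4(t-1),\,M+5m^4t]$ that keeps every polynomial nonzero. A nonzero polynomial of degree at most two is made identically zero by at most two values of a given variable. So at most $4m^4$ of the $5m^4$ choices are forbidden.

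Set $z_t=Z_t/M$. These numbers lie in $[1,1.1]$, increase, and are at least $1/M\ge\gamma$ apart. Each $P$ now evaluates to a nonzero integer. The quantity in the lemma equals $|P|/(Z_eZ_f)$, which is at least $(3.3M)^{-2}\ge\gamma$.\qed

\section{Proof of Lemma~\ref{lem:typical}}\label{app:typical}

We reveal the layers one at a time.

\paragraph{Blockers.}
The number $C'$ of live columns is binomial with mean within $1$ of $C$. By the Chernoff bound, $|C'-C|\le r^{26}$ except with probability $e^{-\Omega(r^2)}$. Fix such an outcome.

\paragraph{Guards and anchors.}
A given live column has no guard with probability at most $e^{-r}$. The number of anchors of a given node in the live columns is binomial with mean $(1+o(1))r$. It lies in $[1,2r]$ except with probability $e^{-\Omega(r)}$.

For a sum of independent indicators, the probability of being at least two is at most the square of the mean. A row has on average $O(Cr/n)$ guard and anchor entries in the live columns. So some row has two with probability $O(C^2r^2/n)=O(r^{-8})$. A column has on average at most $r^2/C$ anchors. So some live column has two with probability $O(r^4/C)$. This gives (T1) and (T2). Fix such an outcome, and let $h\le2r^2$ be the number of hubs.

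\paragraph{Links.}
A cell has a link with probability $\Lambda\le3rq+2rq'=O(r^{-9})$, independently of everything revealed so far. So (T3) fails with probability at most $h^2\Lambda=O(r^{-5})$.

Fix a row $i$, and let $h_i$ be the number of hubs other than $i$. A live column has type $(l)$ with probability $q_l(1-\Lambda)^{h_i}$, and type $(l;u,l')$ with probability $q^2(1-\Lambda)^{h_i-1}$. Since $h\Lambda=O(r^{-7})$, the expected number of columns is $S+O(r^{28})$ for a step type, and $\sigma+O(r^{23})$ for a type $(l;u,l')$. The types $(e^+)$ and $(e^-)$ have equal expectations.

In a stray column, either two hubs other than $i$ have links, or exactly one does and one of the two labels is a step label. This has probability at most
\[
\Lambda(h\Lambda)^2+2h\Lambda\cdot2rq'=O(r^{-21}),
\]
so the expected number of stray columns is $O(r^{29})$.

Each of these counts is binomial with $C'\le2r^{50}$ trials. By Hoeffding's inequality, it is within $\Delta$ of its mean except with probability $2e^{-2\Delta^2/C'}\le2e^{-r}$. A union bound over the $O(nr^4)$ counts gives (T4).

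The total failure probability is $O(r^{-5})=O(n^{-1/22})$, which is below $n^{-1/25}$ for large $n$.\qed

\end{document}
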